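\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Extremal domains for the Bloch-Landau constant]{Extremal domains for the univalent Bloch-Landau constant are harmonically symmetric slit domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Univalent Bloch-Landau constant; Extremal domain; Harmonic symmetry; Quadratic differential; Expected lifetime}

\begin{document}
\begin{abstract}
We prove, with no regularity hypothesis, that every extremal domain for the univalent Bloch-Landau constant is the complement of an infinite tree of area zero that is harmonically symmetric almost everywhere. Away from a closed totally disconnected set the tree consists of analytic arcs. The mapping function satisfies a differential equation of Schiffer type whose residues come from an equilibrium of forces on the extremal disks, and the domain is the unique solution of the P\'olya-Chebotarev problem for the tips of its slits. We deduce that no such domain attains the maximal expected lifetime of Brownian motion for its inradius, contrary to a conjecture of Ba\~nuelos and Carroll.
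\end{abstract}
\maketitle

\section{The univalent Bloch-Landau constant and its extremal domains}

The {\sl inradius\/} $R_D$ of a plane domain $D$ is the supremum, over the points of $D$, of the distance to the boundary. Throughout, $B(a,r)$ is the open disk with centre $a$ and radius $r$, $\D=B(0,1)$, and $\langle z,w\rangle=\re z\bar w$.

The univalent Bloch-Landau constant $\U$ is the best constant in the inequality
\beq\label{BL}
R_{f(\D)}\geq \U\,|f'(0)|
\eeq
for univalent functions $f$ in $\D$. Its value has been sought since Landau \cite{Landau} defined it in 1929. Landau's lower bound ($\U>0.566$) was raised in small steps, up to the work of Skinner \cite{Skinner} ($\U>0.5708858$). Upper bounds were found by Robinson \cite{Rob1} ($\U<0.658$), Goodman \cite{Good} ($\U<0.65647$), Beller and Hummel \cite{BH} ($\U<0.6564155$) and Carroll and Ortega-Cerd\`a \cite{CO} ($\U\leq0.6563937$), with further numerical work in \cite{OP}. Recently Wikstr\"om \cite{Wik} has proved that $0.619\leq\U<0.6562681$.

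Each upper bound rests on a guess at the shape of an {\sl extremal domain}, that is, a domain $D=f(\D)$ with $f(0)=0$ for which equality holds in \eqref{BL}. Such domains exist \cite{Rob2}, and we scale them to have inradius $1$. A disk of radius $1$ in $D$ is an {\sl extremal disk}; Jenkins \cite{Jen2} showed that there is at least one. The more recent guesses are guided by a necessary condition that involves harmonic symmetry.

Let $g$ be the Green's function of $D$ with pole at $0$, extended by zero outside $D$. A $\mathcal C^1$ arc $\gamma\subset\partial D$ is an {\sl internal boundary arc\/} if $D\cup\gamma$ is a neighbourhood of each point of $\gamma$ other than its ends. The domain is {\sl harmonically symmetric in $\gamma$\/} (with respect to $0$) if the two sides of every subarc have equal harmonic measure at $0$. For an analytic arc this says that the two inward normal derivatives of $g$ agree. Accordingly, we call $D$ {\sl harmonically symmetric at a boundary point $a$\/} if, for some $\kappa>0$ and some unit vector $n$,
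\beq\label{hs}
g(z)=\kappa\,|\langle z-a,n\rangle|+o(|z-a|)\quad\mbox{as }z\to a.
\eeq
The necessary condition, due to Carroll \cite{C}, generalises one of Jenkins \cite{Jen1}.

\begin{thmA}
An extremal domain is harmonically symmetric in any internal boundary arc that is disjoint from the closures of all its extremal disks.
\end{thmA}

This does not assert that such an arc exists, or that the complement of $D$ has empty interior. It gives no information where the extremal disks touch the boundary, and a priori they might touch it everywhere, as they do in a strip. Our first result describes the whole boundary of an arbitrary extremal domain.

\begin{theorem}\label{t1}
Let $D$ be an extremal domain. There is a closed, totally disconnected, possibly empty set $S\subset\partial D$ such that
\begin{itemize}
\item[(T1.1)] the complement of $D$ has area zero, and $\partial D\cup\{\infty\}$ is a tree, that is, a locally connected continuum containing no Jordan curve;
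\item[(T1.2)] near each point of $\partial D\setminus S$ the boundary consists of finitely many analytic arcs that leave the point at equal angles, and $D$ is harmonically symmetric in each of them;
\item[(T1.3)] the \emph{tips}, by which we mean the points of $\partial D\setminus S$ from which just one arc leaves, form an unbounded set whose set of accumulation points in $\C$ is $S$, and each tip lies on the boundary of an extremal disk;
\item[(T1.4)] each point of $S$ is one end of a diameter of an extremal disk whose other end is also on $\partial D$;
\item[(T1.5)] each bounded part of $S$ is covered by finitely many rectifiable curves, and $D$ is harmonically symmetric at all points of $S$ outside a set of zero length and zero harmonic measure.
\end{itemize}
\end{theorem}

In particular, every internal boundary arc is analytic away from its ends and harmonically symmetric, whether or not extremal disks touch it. Behind Theorem~\ref{t1} is a differential equation for the mapping function.

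\begin{theorem}\label{t2}
Let $D=f(\D)$ be an extremal domain and let $\phi=f^{-1}$. There are countably many points $a_j\in\partial D$, countably many extremal disks $B(c_k,1)$, and numbers $\mu_{jk}\geq0$ with sum $1$, such that $\mu_{jk}=0$ unless $|a_j-c_k|=1$,
\beq\label{balance}
\sum_j\mu_{jk}(a_j-c_k)=0\quad\mbox{for each }k,
\eeq
and
\beq\label{ode}
\left(\frac{\phi'(z)}{\phi(z)}\right)^2=\frac1{z^2}+\sum_{j,k}\frac{\mu_{jk}}{(a_j-c_k)(a_j-z)},\qquad z\in D.
\eeq
\end{theorem}

One may think of the $k$-th disk as pushing on $a_j$ with force $\mu_{jk}(a_j-c_k)$, so that \eqref{balance} says that each disk is in equilibrium. The proof shows that the points $a_j$ are the tips, possibly together with some points of $S$.

The P\'olya-Chebotarev problem asks for the simply connected domain of largest conformal radius at $0$ that omits a given set. For finite sets the solution was described by Lavrentiev \cite{Lav} and Goluzin \cite[Chapter~IV]{Gol}, and such solutions furnish the examples in \cite{CO,OP}. The true extremal domains are of the same kind.

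\begin{theorem}\label{t3}
Let $D$ be an extremal domain. Any other simply connected plane domain that contains $0$ and omits the tips of $D$ has strictly smaller conformal radius at $0$. In particular, $D$ is determined by its tips.
\end{theorem}

Now let $u_D(z)$ be the expected lifetime in $D$ of Brownian motion started at $z$. This is the torsion function, the bounded solution of $\Delta u=-2$ with zero boundary values. Let $b$ be the best constant in the inequality
\beq\label{life}
u_D(z)\leq b\,R_D^2,\qquad z\in D,
\eeq
for simply connected domains. Ba\~nuelos and Carroll \cite{BC} proved that $1.584<b<3.228$. They conjectured that one and the same domain is extremal for \eqref{BL}, for \eqref{life}, and for the corresponding inequality for the fundamental frequency (see also \cite[Section~5]{OP}). Among convex domains this is so. We take extremality to mean that equality is attained at a point, as we did for \eqref{BL}; otherwise nearly extremal domains for different problems could simply be placed far apart and joined by thin channels. Then the conjecture is false.

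\begin{theorem}\label{t4}
If $D$ is an extremal domain for the univalent Bloch-Landau constant, then $u_D(z)<b\,R_D^2$ for every $z\in D$.
\end{theorem}

We do not determine the value of $\U$, and we do not know whether $S$ can be non-empty.

The paper is arranged as follows. In Section~\ref{sec2} we use interior variations, in the manner of Schiffer and Goluzin, to write $(\phi'/\phi)^2$ in terms of the Cauchy transform of a measure. First variations alone do not prevent this measure from being spread along a curve. In Section~\ref{sec3} we show that it is purely atomic, which gives Theorem~\ref{t2}. The reason is that pinning the boundary at points a distance $\eps$ apart controls the inradius to within $O(\eps^2)$, while a spread-out force would allow a larger gain from letting the boundary move between the pins. Theorems~\ref{t1} and \ref{t3} are proved in Section~\ref{sec4}. Section~\ref{sec5} contains the proof of Theorem~\ref{t4}, and shows that no construction with radial slits alone can be extremal.

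\section{Variations of an extremal domain}\label{sec2}

From now on $D=f(\D)$ is extremal, $K=\C\setminus D$ and $d(z)=\dist(z,K)$. Thus $d\leq1$ everywhere, and $d(0)\geq1/4$ by Koebe's theorem. The closed sets
\[
Z=\{(c,a): a\in K,\ |a-c|=d(c)=1\},\qquad T=\{a:(c,a)\in Z\mbox{ for some }c\}
\]
record the contacts between extremal disks and the boundary. The letter $C$ denotes absolute constants. Integrals with no measure indicated are taken with respect to area.

\subsection{A comparison inequality}
The function $g$ is continuous and subharmonic on the sphere minus the origin, and has finite Dirichlet integral outside each neighbourhood of $0$. We set
\[
Q=(2g_z)^2,\qquad \E(a,r)=\int_{B(a,r)}|Q|\quad (a\in K,\ r\leq 1/8).
\]
Then $|Q|=|\nabla g|^2$, $Q=(\phi'/\phi)^2$ in $D$, and $Q=0$ almost everywhere on $K$. Since $K\cup\{\infty\}$ is connected, $g$ vanishes somewhere on each circle centred at a point $a\in K$. Wirtinger's inequality on these circles gives
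\beq\label{poinc}
\int_{B(a,r)}g^2\leq4r^2\,\E(a,r).
\eeq
By a {\sl field\/} we mean a compactly supported Lipschitz function $V\colon\C\to\C$ that vanishes near $0$. For a field we write
\[
\Lambda(V)=\frac1\pi\re\int Q\,V_{\bar z}.
\]

\begin{proposition}\label{comp}
Let $V$ be a field with Lipschitz constant at most $1/2$, let $e_i$ be finitely many points of $K$ (possibly none), and let $0<\delta_i\leq1/16$. If every point of the plane is within distance $1+\eta$ of
\[
K'=(\id+V)\Big(K\cup\bigcup_i\overline{B(e_i,\delta_i)}\Big),
\]
then
\[
\Lambda(V)\leq\eta+C\int|Q|\,|\nabla V|^2+C\sum_i\E(e_i,2\delta_i).
\]
\end{proposition}

\begin{proof}
The set $K'\cup\{\infty\}$ is connected, so the component $D'$ of $\C\setminus K'$ that contains $0$ is simply connected. Let $g'$ be its Green's function with pole at $0$, let $\rho$ and $\rho'$ be the conformal radii of $D$ and $D'$ at $0$, and put $M=\log(\rho'/\rho)$. As $D$ is extremal, $M\leq\log(1+\eta)\leq\eta$.

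Let $\chi$ be the minimum of $1$ and the functions $(|z-e_i|/\delta_i-1)^+$. Put $w=\chi g$ and $v=w\circ(\id+V)^{-1}$. Then $v$ vanishes on $K'$ and equals $g$ near $0$ and near $\infty$. Hence $h=v-g'$ has finite Dirichlet integral in $D'$ and zero boundary values, and $h(0)=-M$. By Green's formula,
\[
\int_{D'}\langle\nabla g',\nabla h\rangle=-2\pi M,\qquad
\int_{|z|>\eps}|\nabla g'|^2=2\pi\log\frac{\rho'}\eps+o(1)
\]
as $\eps\to0$. The second formula holds also for $g$ and $\rho$. Expanding $|\nabla(g'+h)|^2$ and discarding $|\nabla h|^2$, we obtain
\[
\int\big(|\nabla v|^2-|\nabla g|^2\big)\geq2\pi M-4\pi M\geq-2\pi\eta.
\]
After a change of variables, the energy density of $v$ becomes
\[
\frac{(|1+V_z|^2+|V_{\bar z}|^2)|\nabla w|^2-2\re\big((2w_z)^2\,\overline{(1+V_z)}\,V_{\bar z}\big)}{|1+V_z|^2-|V_{\bar z}|^2},
\]
which is at most $|\nabla w|^2-2\re\big((2w_z)^2V_{\bar z}\big)+C|\nabla w|^2|\nabla V|^2$. Outside the disks $B(e_i,2\delta_i)$ we have $w=g$. On their union the Dirichlet integrals of $w$ and $g$ are at most $C\sum_i\E(e_i,2\delta_i)$, by \eqref{poinc}. The result follows.
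\end{proof}

\begin{proposition}\label{cauchy}
There is a complex measure $\nu$ on $K$, of total variation at most $1$, such that $\Lambda(V)=\re\int V\,d\nu$ for every field $V$, and
\beq\label{CT}
Q(z)=\frac1{z^2}+\int\frac{d\nu(x)}{x-z}\quad\mbox{for almost every }z\in\C.
\eeq
\end{proposition}

\begin{proof}
Proposition~\ref{comp} applies to $tV$, for small $t>0$, with $\eta=t\sup_K|V|$. Letting $t\to0$ gives $\Lambda(V)\leq\sup_K|V|$, and the Riesz representation theorem provides $\nu$. Using both $V$ and $iV$, we see that $Q_{\bar z}=-\pi\nu$ as distributions in $\C\setminus\{0\}$.

The function $(1-|\zeta|^2)|f'(\zeta)|$ is greatest at $0$, so $f''(0)=0$ and $Q=z^{-2}+O(1)$ near $0$. The difference of the two sides of \eqref{CT} is therefore entire. The integral of its modulus over $R<|z|<2R$ is $O(R)$, so it vanishes.
\end{proof}

Integrating \eqref{CT} over a disk, we find that for $a\in K$ and $r\leq1/8$,
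\beq\label{EP}
\E(a,r)\leq Cr\,P(a,r),\qquad P(a,r)=r+\int\min\Big(1,\frac r{|x-a|}\Big)\,d|\nu|(x).
\eeq
Note that $P$ increases with $r$ and that $P(a,2r)\leq2P(a,r)$.

\subsection{Sparse sets that control the inradius}
The next proof adapts the device by which Dudley \cite{Dud} and Bronshtein and Ivanov \cite{BI} approximate a convex body by a polytope.

\begin{proposition}\label{net}
\emph{(a)} For $r\leq1$ and any $x$, the set $T\cap B(x,r)$ is covered by at most $C$ curves of length at most $Cr$.

\emph{(b)} For $0<t<1$ there is a set $E_t\subset K$ such that
\beq\label{count}
\#\big(E_t\cap B(x,r)\big)\leq C\sqrt{r/t}\qquad(x\in\C,\ t\leq r\leq1),
\eeq
with the following property. If $d(z)\geq1/2$ and $a$ is a point of $K$ nearest to $z$, then some $e\in E_t$ satisfies $|e-a|\leq\sqrt t$ and $|z-e|\leq d(z)+t$.
\end{proposition}

\begin{proof}
Call $(a,n)$ a normal pair if $a\in K$, $|n|=1$ and $B(a+n/2,1/2)\subset D$. The last condition means that $\langle x-a,n\rangle\leq|x-a|^2$ for all $x\in K$. For two normal pairs $(a,n)$ and $(a',n')$ put
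\[
\alpha=|a-a'|,\qquad\theta=|n-n'|,\qquad\Delta=\alpha(\alpha+\theta).
\]
From $\langle a'-a,n\rangle\leq\alpha^2$ and $\langle a-a',n'\rangle\leq\alpha^2$ we get
\beq\label{pairs}
\langle a-a',n-n'\rangle\geq-2\alpha^2,\qquad|\langle a-a',n\rangle|\leq\Delta.
\eeq
Fix $r\leq1$ and associate to each normal pair the point $y=a+rn/8$. By \eqref{pairs}, $|y-y'|^2\geq\alpha^2/2+r^2\theta^2/64$. Since $\langle n-n',n\rangle=\theta^2/2$, it follows that
\beq\label{ys}
\alpha+r\theta\leq C|y-y'|,\qquad\Delta+|\langle y-y',n\rangle|\leq C|y-y'|^2/r.
\eeq
Consider the points $y$ in a disk whose radius is a small absolute multiple of $r$. By \eqref{ys} their vectors $n$ are all close to one unit vector $n_0$, and $|\langle y-y',n_0\rangle|\leq|y-y'|/2$. So these points lie on a graph with Lipschitz constant at most $1$. Consequently the points $y$ with $a\in B(x,r)$ lie on at most $C$ curves of length at most $Cr$. As $a$ is a Lipschitz function of $y$, this proves (a).

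For (b), take a maximal family of normal pairs any two of which have $\Delta\geq t/3$, and let $E_t$ consist of their first entries. By \eqref{ys} the associated points $y$ are at least $\sqrt{rt}/C$ apart, which gives \eqref{count}. If $z$ and $a$ are as stated, then $z=a+d(z)n$ with $(a,n)$ normal. By maximality, $\Delta<t/3$ for this pair and some member $(e,n')$ of the family. Then $|e-a|\leq\sqrt t$ and, by \eqref{pairs},
\[
|z-e|^2\leq d(z)^2+3\Delta\leq(d(z)+t)^2.\qedhere
\]
\end{proof}

\subsection{The equilibrium of the extremal disks}

\begin{proposition}\label{mult}
There is a probability measure $\mu$ on $Z$ such that
\begin{itemize}
\item[(a)] the image of $\overline{(a-c)}\,d\mu$ under $(c,a)\mapsto a$ is $\nu$;
\item[(b)] the image of $(a-c)\,d\mu$ under $(c,a)\mapsto c$ is zero;
\item[(c)] the image of $\mu$ under $(c,a)\mapsto a$ is at most $C|\nu|$.
\end{itemize}
In particular, $\nu$ is supported in $T$.
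\end{proposition}

\begin{proof}
Let $V$ be a smooth field, let $W\colon\C\to\C$ be smooth with compact support, and let $\beta\geq0$ be continuous with compact support. Put
\[
F(c,a)=\langle V(a)-W(c),a-c\rangle-\beta(a),\qquad p(F)=\max\big(0,\sup_ZF\big).
\]
We claim that
\beq\label{HB}
\Lambda(V)-C\int\beta\,d|\nu|\leq p(F).
\eeq

Fix $N$ and consider the finitely many non-empty compact sets $X_k=\{2^{k-1}\leq\beta\leq2^k\}$ with $k\geq-N$. For small $t>0$ put $t_k=2^kt$. Form $K_t$ by adding to $K$, for each $k$, the closed disks of radius $2t_k$ about those points of $E_{t_k}$ that are within $\sqrt{t_k}$ of $X_k$. Let $K'=(\id+tV)(K_t)$.

Every point of the plane has the form $z+tW(z)$. It is within distance $1$ of $K'$ if $z$ lies outside a fixed compact set, or if $d(z)\leq1-\sqrt t$. For any other $z$, let $a$ be a nearest point of $K$. Proposition~\ref{net} gives $a'\in K_t$ with
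\[
a'=a+O(\sqrt t),\qquad|z-a'|\leq1-t\big(\beta(a)-2^{-N}\big);
\]
if $a$ is in no $X_k$ we take $a'=a$. Hence, uniformly in $z$,
\[
|z+tW(z)-a'-tV(a')|\leq1+t\big(F(z,a)+2^{-N}\big)+o(t).
\]
By compactness these pairs $(z,a)$ approach $Z$ as $t\to0$. So Proposition~\ref{comp} applies to $tV$ with $\eta=t(p(F)+2^{-N})+o(t)$.

To estimate the cost of the added disks, fix $k$ and let $e$ run over the $O(t^{-1/2})$ centres used for $X_k$. Splitting into dyadic annuli and using \eqref{count}, we see that
\[
\sum_e\min\Big(1,\frac{t_k}{|x-e|}\Big)\leq C+O(\sqrt t)
\]
uniformly in $x$. If $x\notin X_k$ the sum tends to $0$ with $t$. By \eqref{EP} and dominated convergence,
\[
\sum_e\E(e,4t_k)\leq C\,2^kt\,|\nu|(X_k)+o(t).
\]
Now $\sum_k2^k|\nu|(X_k)\leq4\int\beta\,d|\nu|$. We divide by $t$ in Proposition~\ref{comp}, and let $t\to0$ and then $N\to\infty$. This proves \eqref{HB}.

The triples $(V,W,\beta)$ form a convex cone on which both $F$ and the left side of \eqref{HB} are linear, and $p$ is sublinear on $C_0(Z)$. By the Mazur-Orlicz form of the Hahn-Banach theorem, there is a linear functional $\mu\leq p$ whose value at each such $F$ is at least the left side of \eqref{HB}. The inequality $\mu\leq p$ means that $\mu$ is a positive measure of mass at most $1$. Taking $V=W=0$ gives (c). Taking $\beta=0$ and both signs of $(V,W)$ gives
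\[
\Lambda(V)=\int\langle V(a)-W(c),a-c\rangle\,d\mu,
\]
which is (a) and (b).

Finally, take $W(z)=z\chi(z/R)$, where $\chi$ is a smooth cut-off equal to $1$ on $\D$, and let $V=W$ outside $B(0,1/8)$. As $R\to\infty$ the left side tends to the residue of $zQ$ at $0$, which is $1$. The right side tends to $\mu(Z)$ by dominated convergence.
\end{proof}

\section{The differential equation}\label{sec3}

\subsection{Pinning the boundary at one point}
For $a\in K$, let $\delta(a,r)$ be the least $\delta\geq0$ such that every point of the plane is within distance $1$ of
\[
\big(K\setminus B(a,r)\big)\cup\{z:|z-a|\leq\delta\}.
\]

\begin{proposition}\label{local}
Let $a\in K$.
\begin{itemize}
\item[(a)] $\delta(a,r)=o(r)$ as $r\to0$.
\item[(b)] $\delta(a,r)=0$ for all small $r$, unless $a$ is an end of a diameter of an extremal disk with both ends in $K$.
\item[(c)] Suppose that $r\leq1/8$, $0<\eps\leq1/16$ and $\delta(a,r)\leq\eps r$. If $V$ has Lipschitz constant at most $1$ and vanishes outside the annulus $r/8<|z-a|<r$, then
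\[
|\Lambda(V)|\leq C\sqrt\eps\;r\,P(a,r).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $r_k\to0$ and that $z_k$ is at distance more than $1$ from both $a$ and $K\setminus B(a,r_k)$. A point $a_k$ of $K$ nearest to $z_k$ must lie in $B(a,r_k)$. Along a subsequence $z_k\to c$, and then $d(c)=|c-a|=1$. Since $|c-a|\leq|c-a_k|$,
\[
0<|z_k-a|^2-1\leq|z_k-a|^2-|z_k-a_k|^2\leq2\langle z_k-c,a_k-a\rangle=o(r_k).
\]
This proves (a).

If $\delta(a,r)>0$ for arbitrarily small $r$, then such a sequence exists, and we may assume that $(z_k-c)/|z_k-c|\to v$. Each point $x$ of $K\cap\partial B(c,1)$ satisfies $|z_k-x|>1$ for large $k$, so $\langle x-c,v\rangle\leq0$. On the other hand, $|z_k-a_k|\leq|c-a_k|$ gives $\langle a-c,v\rangle\geq0$. Thus $a-c$ is perpendicular to $v$. As $d$ has a maximum at $c$, this point lies in the convex hull of $K\cap\partial B(c,1)$. It is therefore a convex combination of those points $x$ for which $\langle x-c,v\rangle=0$. Hence $2c-a\in K$, which proves (b).

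For (c), apply Proposition~\ref{comp} to $\pm\sqrt\eps\,V$, with the single disk $\overline{B(a,\eps r)}$ and $\eta=0$. By \eqref{EP},
\[
\sqrt\eps\,|\Lambda(V)|\leq C\eps\,\E(a,r)+C\E(a,2\eps r)\leq C\eps r\,P(a,r).\qedhere
\]
\end{proof}

\subsection{The measure $\nu$ is atomic}
Let $\sigma$ be a unimodular function with $\sigma\,d\nu=d|\nu|$.

\begin{proposition}\label{atomic}
The measure $\nu$ is carried by a countable set.
\end{proposition}

\begin{proof}
We first show that, outside a countable set, $|\nu|$-almost every $a$ satisfies
\beq\label{growth}
|\nu|(B(a,r))\leq r^{9/10}\quad\mbox{for all small }r.
\eeq
Let $a$ be a Lebesgue point of $\sigma$ with respect to $|\nu|$, and write $m(r)=|\nu|(B(a,r))$ and $P(r)=P(a,r)$. Fix a smooth function $0\leq\psi\leq1$ that equals $1$ on $[1/2,1]$ and is supported in $(1/4,2)$. Put $V(z)=\sigma(a)\,r\,\psi(|z-a|/r)$. By Proposition~\ref{local}(a) and (c), used with radius $2r$, we have $\Lambda(V)=o(rP(r))$. By the Lebesgue point property,
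\[
\Lambda(V)\geq r\big(m(r)-m(r/2)\big)-o\big(r\,m(2r)\big).
\]
As $m(2r)\leq2P(r)$, we obtain the first of the following relations, and the second then follows from the definition of $P$:
\beq\label{recur}
m(r/2)=m(r)+o(P(r)),\qquad P(r/2)=\tfrac12\big(P(r)+m(r)\big)+o(P(r)).
\eeq
The numbers $q_k=m(2^{-k})/P(2^{-k})\in[0,1]$ therefore satisfy
\[
q_{k+1}=\frac{2q_k}{1+q_k}+o(1).
\]
The function $2q/(1+q)$ is increasing and exceeds $q$ on $(0,1)$. So either $q_k\to0$ or $q_k\to1$.

If $q_k\to0$, then $P(2^{-k-1})/P(2^{-k})\to1/2$ by \eqref{recur}, and \eqref{growth} follows because $m\leq P$. If $q_k\to1$, then $m(2^{-k-1})/m(2^{-k})\to1$, and so there is an integer $N$ such that
\beq\label{heavy}
|\nu|(B(a,r))>\tfrac12|\nu|(B(a,3r))\quad\mbox{for all }r<1/N.
\eeq
Two points that satisfy \eqref{heavy} cannot be at a distance $2r$ with $0<r<1/N$, since each of the two disjoint disks of radius $r$ about them would then have more mass than the other. Hence the case $q_k\to1$ occurs at only countably many points.

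It remains to prove that $|\nu|(X)=0$ whenever $X$ is a bounded Borel subset of $T$ on which \eqref{growth} holds for all $r$ less than a fixed $r_0$. For small $t$ put $s=t^{3/4}$, $\tau=t^{1/8}$ and
\[
h_t(z)=\min\Big(1,\frac{\dist(z,E_t)}s\Big)\Big(1-\frac{\dist(z,T)}s\Big)^+.
\]
Fix a smooth field $W$. The field $V=\tau s\,h_tW$ has Lipschitz constant $O(\tau)$ and vanishes on $E_t$. Every point $z$ is within $1+t$ of $(\id+V)(K)$: this follows from Proposition~\ref{net}(b) if $d(z)\geq1/2$, and from the smallness of $V$ otherwise.

By Proposition~\ref{net}(a), the $s$-neighbourhood of $T$ meets any disk of radius $r\in[s,1]$ in a set of area at most $Csr$. Hence, by \eqref{CT} and Fubini's theorem, the integral of $|Q|$ over the support of $V$ is $O(s\log(1/s))$. Proposition~\ref{comp} now gives
\[
\re\int h_tW\,d\nu\leq\frac t{\tau s}+O\big(\tau\log(1/s)\big)=o(1).
\]
Since $0\leq h_t\leq1$ and $W$ may be chosen arbitrarily close to $\sigma$ in $L^1(|\nu|)$, it follows that $\int h_t\,d|\nu|\to0$.

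On $X$ we have $h_t=1$ outside $O(t^{-1/2})$ disks of radius $s$, by \eqref{count}. Each of them meets $X$ in a set of measure at most $(2s)^{9/10}$. Thus
\[
|\nu|(X)\leq\int h_t\,d|\nu|+O\big(t^{27/40-1/2}\big),
\]
and the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $A=\{a_j\}$ be the set of atoms of $\nu$. By Propositions~\ref{mult}(c) and \ref{atomic}, $\mu$ is carried by the pairs $(c,a)$ with $a\in A$. By Proposition~\ref{mult}(b), for $\mu$-almost every $c$ the conditional distribution of $a$ has barycentre $c$, so the circle $\partial B(c,1)$ contains at least two points of $A$. There are only countably many such circles; let $c_k$ be the centres of those that bound extremal disks. With $\mu_{jk}=\mu\{(c_k,a_j)\}$, Proposition~\ref{mult}(b) becomes \eqref{balance}, and Proposition~\ref{mult}(a) turns \eqref{CT} into \eqref{ode}.
\end{proof}

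\section{The boundary of an extremal domain}\label{sec4}

\subsection{The set of poles}
Let $S$ be the set of accumulation points of $A$ in $\C$. The support of $\nu$ is $\overline A=A\cup S$, which is contained in $T$.

\begin{proposition}\label{poles}
The isolated points of $\overline A$ are dense in $\overline A$, and $\overline A$ is totally disconnected.
\end{proposition}

\begin{proof}
For a small absolute constant $\eps$, let $Y_N$ be the set of $a'\in K$ such that $\delta(a',r)\leq\eps r$ for all $r<1/N$. These sets cover $K$, by Proposition~\ref{local}(a).

No atom $a$ is an accumulation point of $Y_N$. Indeed, let $a'\in Y_N$ be at a small distance $\ell>0$ from $a$. Apply Proposition~\ref{local}(c) at $a'$, with $r=2\ell$ and $V(z)=\sigma(a)(\ell/2-|z-a|)^+$. As $\ell\to0$, both $2\Lambda(V)/\ell$ and $P(a',2\ell)$ tend to $|\nu|(\{a\})>0$. This forces $1\leq C\sqrt\eps$, which is false for small $\eps$.

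Suppose that a non-empty relatively open part of $\overline A$ has no isolated points. By Baire's theorem, some $Y_N$ is dense in a smaller such part. That part contains an atom, which is then an accumulation point of $Y_N$. This contradiction proves the first assertion.

For a unit vector $v$, let $T(v)$ be the closed set of points $a$ for which some $(c,a)\in Z$ satisfies $|c-a-v|\leq1/10$. If $a,a'\in T(v)$ and $|a-a'|\leq1/5$, then $|\langle a-a',v\rangle|\leq|a-a'|/5$, since neither point lies in the disk that touches the other. So $T(v)$ is locally contained in a Lipschitz graph over the line perpendicular to $v$. Finitely many sets $T(v)$ cover $T$.

Suppose that $\overline A$ contains a non-degenerate continuum. By Baire's theorem a relatively open part of it lies in one $T(v)$, and this part contains a small non-degenerate continuum $\gamma$. Thus $\gamma$ is an arc of a Lipschitz graph. Choose an interior point $x$ of $\gamma$ at which it has a tangent. Any extremal disk that touches $x$ has centre $x\pm n$, where $n$ is the unit normal with $|n-v|\leq1/10$. By compactness, for $(c,a)\in Z$ with $a$ near $x$, the vector $c-a$ is close to $n$ or to $-n$. Hence, near $x$, we have $T\subset T(n)\cup T(-n)$ and $\gamma\subset T(n)$. The graph property shows that $T(n)$ coincides with $\gamma$ near $x$.

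If $\gamma\subset T(-n)$ near $x$, then $T(-n)$ also coincides with $\gamma$ near $x$. If not, there are points of $\gamma$ arbitrarily close to $x$ that have neighbourhoods disjoint from $T(-n)$. In either case $T$ coincides with $\gamma$ near some point of $\gamma$, and then so does $\overline A$. This contradicts the first assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
A closed totally disconnected set does not separate the plane. So by \eqref{CT}, $Q$ agrees almost everywhere with a meromorphic function, not identically zero, on the domain $\C\setminus S$. We call this function $Q$ as well. Its poles other than $0$ are simple, and they are the isolated points of $\overline A$.

Let $a\in K\setminus S$ and let $k\geq-1$ be the order of $Q$ at $a$. There is a conformal coordinate $\xi$, centred at $a$ and ranging over a disk, such that $Q\,dz^2=dw^2$ with $w=\xi^{(k+2)/2}$ \cite[\S6]{Str}. For any local branch of $w$ we have $2g_w=\pm1$ almost everywhere. Thus $g$ is locally a function of $\re w$ alone, with slope $\pm1$, and it is convex because it is subharmonic.

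On each of the $k+2$ rays where $\re w=0$, the function $g$ is therefore constant, and so equals $g(a)=0$. Each sector between consecutive rays corresponds to a half-disk in the $w$-plane. There $g$ is a non-negative convex function of $|\re w|$ that vanishes at $0$, so its slope is $1$. We conclude that
\beq\label{normal}
g=\big|\re\xi^{(k+2)/2}\big|\quad\mbox{near }a.
\eeq
Hence $K=\{g=0\}$ consists near $a$ of $k+2$ analytic arcs at equal angles, and on both sides of each arc the normal derivative of $g$ is $|Q|^{1/2}$. This is (T1.2).

Since $S\subset T$, Proposition~\ref{net}(a) gives the first part of (T1.5). It follows that $K$ has area zero, so $D$ is dense and $K=\partial D$. As $D$ is also connected, $K\cup\{\infty\}$ contains no Jordan curve. A continuum that is not locally connected fails to be so at every point of some non-degenerate subcontinuum \cite[Chapter~V]{Nad}. Here local connectedness can fail only on $S\cup\{\infty\}$, which contains no such subcontinuum. This proves (T1.1). By Carath\'eodory's theorem, $f$ extends to a continuous map of $\overline\D$ into the sphere.

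By \eqref{normal}, the tips are exactly the isolated points of $\overline A$. They lie in $T$, and their set of accumulation points is $S$ by Proposition~\ref{poles}. Suppose that they formed a bounded set. Then $Q$ would be holomorphic and integrable near $\infty$, so $Q\,dz^2$ would have at most a simple pole there. The proof of \eqref{normal}, in the variable $1/z$, would show that $K$ consists near $\infty$ of finitely many arcs with limiting directions. This is impossible since $R_D=1$, and (T1.3) follows.

If $a\in K$ is not an end of a diameter as in (T1.4), then parts (b) and (c) of Proposition~\ref{local}, with $\eps\to0$, show that $\nu$ vanishes in a punctured neighbourhood of $a$. Thus $a\notin S$, which is (T1.4).

It remains to prove \eqref{hs} almost everywhere on $S$. Mattila and Melnikov \cite{MM} proved that the Cauchy integral of a finite measure has a finite principal value at almost every point, with respect to length, of any rectifiable curve. Also, as $|\nu|(S\setminus A)=0$, the usual density theorem gives $|\nu|(B(a,r))=o(r)$ at almost every $a\in S$. Fix a point $a$ with both properties, and let $q$ be the principal value of the right side of \eqref{CT} at $a$. Splitting $\nu$ along the circle $|x-a|=2r$, we find that
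\[
\frac1{r^2}\int_{B(a,r)}|Q-q|\leq\frac Cr|\nu|(B(a,2r))+Cr\int_{|x-a|\geq2r}\frac{d|\nu|(x)}{|x-a|^2}+o(1)=o(1).
\]

The subharmonic functions $g(a+rz)/r$ are therefore locally bounded as $r\to0$, by \eqref{poinc}. By Beurling's estimate for harmonic measure they are locally equicontinuous. Let $g_0$ be any subsequential limit. The gradients of a convergent sequence of subharmonic functions converge in $L^1_{\rm loc}$ \cite[\S3.2]{Hor}, so $(2\partial_zg_0)^2=q$ almost everywhere. Hopf's lemma, in an extremal disk that touches $a$, shows that $g_0\not\equiv0$. As $g_0(0)=0$, we have $q\neq0$. As before, $g_0$ is a non-negative convex function of $\re(\sqrt q\,z)$ with slope $\pm1$, so $g_0=|\re(\sqrt q\,z)|$. The limit does not depend on the subsequence, and this is \eqref{hs}.

Finally, by a theorem of Bishop and Jones \cite{BJ}, a subset of zero length of a rectifiable curve has zero harmonic measure in any simply connected domain. This completes the proof of (T1.5). \qed

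\subsection{Proof of Theorem~\ref{t3}}
We use the length-area method of Gr\"otzsch. Call a point of $K\setminus\overline A$ {\sl regular\/} if $Q$ does not vanish there. A regular point has two preimages $e^{i\theta}$ and $e^{i\theta^*}$ under $f$. By harmonic symmetry, the involution $\theta\mapsto\theta^*$ preserves length. The zeros of $Q$ in $K\setminus\overline A$ have countably many preimages in all.

Let $D'$ be a simply connected domain that contains $0$ and omits the tips. Then it omits their closure $\overline A$. Let $g'$ be its Green's function with pole at $0$, extended by zero, and let $e^M$ be the ratio of the conformal radius of $D'$ to that of $D$. Put
\[
h(s,\theta)=g'\big(f(e^{-s+i\theta})\big),\qquad s\geq0.
\]
As $L\to\infty$, with double integrals taken over $0<s<L$ and $0<\theta<2\pi$,
\[
h(L,\theta)=L+M+o(1),\qquad\iint|\nabla h|^2=2\pi(L+M)+o(1).
\]

If $f(e^{i\theta})\in\overline A\cup\{\infty\}$ then $h(0,\theta)=0$. So for almost every such $\theta$ we have $\int_0^L|h_s|\,ds\geq h(L,\theta)$.

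If $x=f(e^{i\theta})$ is regular, the images of the radii to $e^{i\theta}$ and $e^{i\theta^*}$ form a Jordan curve $\Gamma$ that meets $K$ only at $x$, where it crosses $K$. The interior of $\Gamma$ meets $\overline A$. For otherwise the part of $K$ on and inside $\Gamma$ would be a finite graph without cycles, and it would have an endpoint other than $x$, which would be a tip. The complement of $D'$ in the sphere is connected and contains $\overline A\cup\{\infty\}$, so $g'$ vanishes somewhere on $\Gamma$. Hence, for large $L$ and almost every such $\theta$,
\[
\int_0^L\big(|h_s(s,\theta)|+|h_s(s,\theta^*)|\big)\,ds\geq h(L,\theta)+h(L,\theta^*).
\]

Integration in $\theta$ gives $\iint|h_s|\geq2\pi(L+M)+o(1)$. Therefore
\[
\iint\Big((|h_s|-1)^2+h_\theta^2\Big)\leq-2\pi M+o(1),
\]
and so $M\leq0$. If $M=0$ then $h=s$ for large $s$. Thus $g'=g$ near $0$, the Riemann maps of the two domains agree up to a rotation of $\D$, and $D'=D$. \qed

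\section{Harmonic symmetry and the expected lifetime}\label{sec5}

\subsection{The reflection associated with a slit}
Let $\gamma$ be an arc of regular points. As a point traverses $\gamma$, its two preimages move along the unit circle at equal speeds in opposite directions. Their product is therefore a constant $\lambda$. If $I$ is the arc of the circle that corresponds to one side of $\gamma$, then
\beq\label{refl}
f(\lambda\bar\zeta)=f(\zeta),\qquad\zeta\in I.
\eeq
If $\gamma$ ends at a tip $f(\zeta_0)$ then $\lambda=\zeta_0^2$. So by (T1.3), \emph{infinitely many values of $\lambda$ occur}. The results of this section all depend on this fact.

\subsection{Proof of Theorem~\ref{t4}}
Write $u=u_D$ and suppose that $u(z_1)=b$ for some $z_1\in D$. Let $G$ be the Green's function of $D$ with pole at $z_1$. Both $u$ and $G$ are smooth up to each side of an arc $\gamma$ of regular points.

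\begin{proposition}\label{had}
Under this assumption, $|\nabla u|\,|\nabla G|$ has the same boundary values on the two sides of $\gamma$.
\end{proposition}

\begin{proof}
Suppose not. In suitable Cartesian coordinates, a closed subarc of the interior of $\gamma$ is a graph $y=\varphi(x)$, $|x|\leq\ell$, along which the value from below exceeds the value from above by a positive continuous function $J(x)$. Take $\eps$ small with $\ell/\eps$ an integer, and set
\[
V(x+iy)=i\big(\dist(x,\eps\Z)-|y-\varphi(x)|\big)^+\quad\mbox{for }|x|\leq\ell,
\]
with $V=0$ elsewhere. The Lipschitz constant of $V$ is bounded independently of $\eps$, and its support has area $O(\eps)$ and avoids $z_1$. For small $\tau>0$ put $\Phi=\id+\tau V$ and $D'=\Phi(D)$.

The map $\Phi$ fixes the points of $K$ off the subarc, and those on it for which $x\in\eps\Z$. If $d(z)\geq1/2$ and a nearest point $a$ of $K$ lies on the subarc, then $z-a$ is normal to $\gamma$, and so one of these fixed points is within $d(z)+O(\eps^2)$ of $z$. Thus $R_{D'}\leq1+O(\eps^2)$. By \eqref{life}, the function $h=u_{D'}\circ\Phi-u$ satisfies
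\beq\label{small}
h(z_1)\leq O(\eps^2).
\eeq

Let $j=\det d\Phi$ and $\mathsf A=j\,(d\Phi)^{-1}(d\Phi)^{-T}$. A change of variables shows that, for test functions $v$ in $D$,
\beq\label{weak}
\int\langle\nabla h,\nabla v\rangle=\int\Big(2(j-1)v-\big\langle(\mathsf A-\mathsf I)\nabla(u+h),\nabla v\big\rangle\Big).
\eeq
Here $j-1$ and $\mathsf A-\mathsf I$ are $O(\tau)$ and vanish off the support of $V$. The function $h$ is bounded, has zero boundary values and is harmonic in $D$ off that support. Hence it has finite Dirichlet integral, and we may take $v=h$. Using the analogue of \eqref{poinc} for $h$, we get $\|\nabla h\|_2=O(\tau\sqrt\eps)$.

Next take $v=G$ in \eqref{weak}. Since
\[
j-1=\tau\operatorname{div}V+O(\tau^2),\qquad
\mathsf A-\mathsf I=\tau\big((\operatorname{div}V)\mathsf I-dV-dV^T\big)+O(\tau^2),
\]
we obtain
\[
2\pi h(z_1)=\tau\int\operatorname{tr}(\mathsf T\,dV)+O(\tau^2\eps),
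\]
where
\[
\mathsf T=\big(2G-\langle\nabla u,\nabla G\rangle\big)\mathsf I+\nabla u\otimes\nabla G+\nabla G\otimes\nabla u.
\]
In $D\setminus\{z_1\}$ the divergence of $\mathsf T$ is $(2+\Delta u)\nabla G+(\Delta G)\nabla u=0$. On either side of $\gamma$, with $n$ a unit normal, $\mathsf Tn=|\nabla u||\nabla G|\,n$. Integration by parts therefore gives
\[
2\pi h(z_1)=\tau\int_{-\ell}^{\ell}J(x)\dist(x,\eps\Z)\,dx+O(\tau^2\eps).
\]
The integral is at least $\frac12\ell\eps\min J$. If we fix $\tau$ small and let $\eps\to0$, this contradicts \eqref{small}.
\end{proof}

We now continue this boundary condition analytically into the disk. The function $H=2u_z+\bar z$ is holomorphic in $D$. Since $u$ has a maximum at $z_1$, we have $H(z_1)=\bar z_1$. Put $p=f^{-1}(z_1)$. Fix $\gamma$, $I$ and $\lambda$ as in \eqref{refl}, and for a meromorphic function $F$ in $\D$ write $F^*(\zeta)=\overline{F(\lambda\bar\zeta)}$. Consider the meromorphic function
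\[
Y(\zeta)=\frac{\zeta}{(\zeta-p)(1-\bar p\zeta)}\;\zeta f'(\zeta)\Big(H\big(f(\zeta)\big)-f^*(\zeta)\Big).
\]
It extends continuously to $I$ and to the reflected arc, and on both arcs $f^*=\bar f$. There the first factor is $|\zeta-p|^{-2}$, a constant multiple of the radial derivative of $G\circ f$. The remaining factor is $2\zeta\,\partial_\zeta(u\circ f)$, which is the radial derivative of $u\circ f$ because $u\circ f$ vanishes on the circle. So $Y$ is real on both arcs. Since $|f'|$ takes equal values at $\zeta\in I$ and $\lambda\bar\zeta$, Proposition~\ref{had} says that $Y=Y^*$ on $I$. Hence
\beq\label{YY}
Y=Y^*\quad\mbox{throughout }\D.
\eeq

Suppose that $p\neq0$, and choose $\gamma$ so that $\lambda\bar p\neq p$. By univalence,
\[
H\big(f(p)\big)-f^*(p)=\overline{f(p)-f(\lambda\bar p)}\neq0.
\]
So $Y$ has a pole at $p$, whereas the only pole of $Y^*$ is at $\lambda\bar p$. This contradicts \eqref{YY}.

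Thus $p=0$, and the first factor of $Y$ is $1$. Write $f=\sum_{n\geq1}f_n\zeta^n$ and $\zeta f'\,(H\circ f)=\sum_{n\geq1}B_n\zeta^n$. These coefficients do not depend on $\lambda$. Comparing the coefficients of $\zeta^n$ in \eqref{YY}, we find that
\[
B_n-\overline{B_n}\,\bar\lambda^{\,n}=\sum_{k=1}^{n-1}(n-2k)\,f_{n-k}\,\overline{f_k}\,\bar\lambda^{\,k}.
\]
This holds for infinitely many $\lambda$, so it is an identity between polynomials in $\bar\lambda$. For $n\geq3$ the coefficient of $\bar\lambda$ gives $(n-2)f_{n-1}\overline{f_1}=0$. Hence $f$ is linear and $D$ is a disk, contrary to (T1.1). This proves Theorem~\ref{t4}. \qed

\subsection{Radial slits never suffice}
We end by showing that the constructions of Robinson, Goodman, and Beller and Hummel cannot lead to an extremal domain, however the later generations of radial slits are chosen. The same argument shows that an extremal domain cannot be periodic.

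\begin{theorem}\label{t5}
Let $D$ be an extremal domain. All the line segments in $\partial D$ lie on finitely many lines through $0$, each of which is an axis of symmetry of $D$. The domain $D$ is not starlike, and $0$ is the only point at which the density of its hyperbolic metric is least.
\end{theorem}

\begin{proof}
A segment in $\partial D$ contains an arc of regular points. Let $\mathcal R$ be the reflection in its line. By \eqref{refl}, the anti-holomorphic functions $f(\lambda\bar\zeta)$ and $\mathcal R(f(\zeta))$ agree on $I$, and hence in $\D$. So $\mathcal R$ fixes $0$ and preserves $D$. Infinitely many such reflections would make $D$ invariant under all rotations about $0$, and therefore a disk. If $D$ were starlike, each tip would be the end of a half-line in $\partial D$. A line carries at most two such tips, so there would be only finitely many tips, contrary to (T1.3).

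If the density is least at $f(p)$, then the translate $D-f(p)$ is also extremal. By Theorem~\ref{t1}, $D$ is then harmonically symmetric with respect to $f(p)$ in every internal boundary arc. For each $\lambda$ in \eqref{refl} this means that $|\zeta-p|=|\zeta-\lambda\bar p|$ on an arc of the unit circle, so that $p=\lambda\bar p$. As more than one value of $\lambda$ occurs, $p=0$.
\end{proof}

\end{document}
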